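\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{rmks}[thm]{Remarks}
\newtheorem{ex}[thm]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Kap}{Kap}

\title{Kapranov rank of matrices of tropical rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract:} We prove that an $n\times n$ matrix of tropical rank three has Kapranov rank at most $12\sqrt n$, over any infinite field. The examples of Kim and Roush are therefore optimal up to a constant factor. It follows that the set of $n\times n$ matrices of tropical rank at most three has dimension of order $n^{3/2}$.

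\section*{Introduction}

The tropical rank and the Kapranov rank of a real matrix were introduced by Develin, Santos, and Sturmfels in~\cite{DSS}. The first is the size of the largest tropically nonsingular submatrix. The second is the least rank of a matrix of power series whose entries have the given orders. In~\cite{DSS} it is shown that the two ranks agree when the tropical rank is at most two, and it is asked whether the Kapranov rank is bounded in terms of the tropical rank. Kim and Roush~\cite{KR} gave a negative answer by constructing $n\times n$ matrices of tropical rank three and Kapranov rank at least $(\frac12-o(1))\sqrt n$. The sizes for which the two ranks always agree were determined by Shitov~\cite{Sh13}, following work of Chan, Jensen, and Rubei~\cite{CJR}. In~\cite{Sh17} Shitov constructed matrices of Kapranov rank $n-o(n)$ and tropical rank $n^{1/2+o(1)}$.

These results leave open how large the Kapranov rank can be in the first case where the two ranks differ, that of tropical rank three. By~\cite{Sh13}, a matrix of tropical rank three with at most six rows has Kapranov rank three. Splitting the rows into groups of six gives the upper bound $3\lceil n/6\rceil$, and we are not aware of a sublinear bound in the literature. In this paper we determine the order of growth. Our main result is that every $n\times n$ matrix of tropical rank at most three has Kapranov rank at most $12\sqrt n$. Hence the largest possible value is $\Theta(\sqrt n)$. For matrices with $n$ columns and arbitrarily many rows we obtain the same order up to a factor $\sqrt{\ln n}$.

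In the first section we study matrices whose entries are truncated at a common level. Pivoting at one entry produces such a matrix and lowers the rank by one (see Proposition~\ref{pivot}). In Proposition~\ref{weak} we show that a truncated matrix of rank two has a lift of rank at most four, if the truncated entries are only required to be lifted approximately. This is the main step, and it rests on a cyclic monotonicity property of points on a line (Lemma~\ref{line}).

Section 2 contains the bounds on the Kapranov rank, which are proved in Theorem~\ref{main}. In Corollary~\ref{polytope} we apply them to tropical polytopes of dimension two. In Corollary~\ref{dimension} we find the order of the dimension of the prevariety defined by the $4\times4$ minors.

\section{Truncated matrices and their weak lifts}

Let $\FF$ be an infinite field of arbitrary characteristic. Let $K$ be the field of series $\sum_{e\in\RR}c_et^e$ with coefficients in $\FF$ and well-ordered support. We write $\val(f)$ for the least exponent occurring in $f\in K$, with $\val(0)=\infty$, and we let $\OO=\{f\in K\;|\;\val(f)\geq0\}$.

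\begin{defn}\label{ranks}
Let $A=(a_{ij})$ be a real matrix. A {\em diagonal} of length $r$ is a list of positions $(i_1,j_1),\ldots,(i_r,j_r)$ in distinct rows and distinct columns. It is {\em strict} if
$$\sum_{p=1}^r a_{i_pj_p}<\sum_{p=1}^r a_{i_pj_{\pi(p)}}$$
for every permutation $\pi$ other than the identity. The {\em tropical rank} $\trop(A)$ is the largest length of a strict diagonal.

A {\em lift} of $A$ is a matrix $L$ over $K$ with $\val(L_{ij})=a_{ij}$ for all $i,j$. The {\em Kapranov rank} $\Kap(A)$ is the least rank of a lift of $A$ (see~\cite[Corollary~3.4]{DSS}). A matrix with no rows or no columns has both ranks equal to zero.
\end{defn}

\begin{rmks}\label{basic}
\begin{enumerate}
\item Adding a constant to a row or to a column changes neither the strict diagonals nor the two ranks. Both ranks are invariant under transposition, and they do not increase when we pass to a submatrix.
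\item If the rows of $A$ are divided between two matrices $A'$ and $A''$, then $\Kap(A)\leq\Kap(A')+\Kap(A'')$, since lifts of $A'$ and $A''$ can be stacked. The same holds for columns.
\item If an $n\times n$ matrix $A$ has $d$ entries which are linearly independent over $\QQ$, then
$$d\leq 2n\Kap(A).$$
Indeed, distinct monomials in the corresponding entries of a lift have distinct valuations. So these entries are algebraically independent over $\FF$. On the other hand, a lift of rank $r$ is the product of an $n\times r$ and an $r\times n$ matrix, so its entries lie in a field generated over $\FF$ by $2nr$ elements. This dimension count is used in~\cite{KR} and~\cite{Sh17}.
\end{enumerate}
\end{rmks}

We recall the construction of Kim and Roush~\cite{KR}, which shows that our bound has the right order.

\begin{ex}\label{planes}
Let $q$ be a prime and $n=q^2+q+1$. Index the rows of $A$ by the lines of a projective plane of order $q$, and the columns by its points. Let $a_{ij}$ be positive if the point $j$ is on the line $i$, and zero otherwise.

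Suppose that a $4\times4$ submatrix of $A$ has a strict main diagonal. Draw an arc from $p$ to $p'\neq p$ if its entry in position $(p,p')$ is zero. There is no directed cycle, since permuting along such a cycle would not increase the sum. After reordering, all the entries below the diagonal are therefore positive. The last two rows and the first two columns then give two lines through two points, which is impossible. Hence $\trop(A)\leq3$.

If the $n(q+1)$ positive entries are linearly independent over $\QQ$, then $\Kap(A)\geq(q+1)/2$ by Remark~\ref{basic}~(3). Repeating a row or a column does not change the tropical rank, and the ratio of consecutive primes tends to one. So, as $n\to\infty$ through all integers, there are $n\times n$ matrices with $\trop(A)\leq3$ and $\Kap(A)\geq(\frac12-o(1))\sqrt n$.
\end{ex}

\begin{defn}\label{truncated}
A {\em truncated matrix} is a real matrix $Z=(z_{ij})$ with $z_{ij}\leq0$ for all $i,j$. A position $(i,j)$ is {\em negative} if $z_{ij}<0$. We let $\rho(Z)$ be the largest length of a strict diagonal of $Z$ which consists of negative positions.

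A {\em weak lift} of $Z$ is a matrix $L$ over $K$ such that $\val(L_{ij})\geq z_{ij}$ for all $i,j$, with equality at every negative position.
\end{defn}

Thus an entry equal to zero stands for an unspecified element of $\OO$. Truncated matrices are the supertropical matrices in the sense of Izhakian and Rowen~\cite{IR} whose negative entries are tangible and whose zero entries are ghosts. In this language, $\rho$ and weak lifts are special cases of the rank and of the liftings considered in~\cite{Sh17}.

\begin{ex}
The truncated matrix $Z=\left(\begin{smallmatrix}-1&0\\0&0\end{smallmatrix}\right)$ has $\trop(Z)=2$ and $\rho(Z)=1$. Every lift of $Z$ has rank two, while $\left(\begin{smallmatrix}t^{-1}&0\\0&0\end{smallmatrix}\right)$ is a weak lift of rank one.
\end{ex}

Inverting one entry of a generic matrix reduces its minors of size $r+1$ to the minors of size $r$ of a smaller matrix (see~\cite[Lemma~7.3.3]{BH}). The next proposition is a tropical form of this localization argument. A related reduction from tropical to supertropical matrices appears in~\cite{Sh17}.

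\begin{prop}\label{pivot}
Let $A$ be a real matrix whose first row is zero. For a column $s$, let $A^{(s)}$ be the truncated matrix with entries
$$\min\{a_{ij}-a_{is},\,0\}.$$
Then $\rho(A^{(s)})\leq\trop(A)-1$.
\end{prop}

\begin{proof}
By Remark~\ref{basic}~(1) we may subtract $a_{is}$ from the $i$-th row. So we assume that the column $s$ is zero as well, and that $A^{(s)}$ has entries $z_{ij}=\min\{a_{ij},0\}$.

Let $(i_1,j_1),\ldots,(i_r,j_r)$ be a strict diagonal of $A^{(s)}$ consisting of negative positions, and let $S$ be the sum of its entries. It avoids the first row and the column $s$. Adding $(i_0,j_0)=(1,s)$, we get a diagonal of $A$ with the same sum $S$. We claim that this diagonal is strict.

Let $\pi$ be a permutation of $\{0,\ldots,r\}$ other than the identity. If $\pi(0)=0$, then
$$\sum_{l=0}^r a_{i_lj_{\pi(l)}}\geq\sum_{l=1}^r z_{i_lj_{\pi(l)}}>S.$$
Otherwise, let $p=\pi^{-1}(0)$ and $p'=\pi(0)$. Let $\pi'$ be the permutation of $\{1,\ldots,r\}$ which sends $p$ to $p'$ and agrees with $\pi$ elsewhere. Since $a_{i_0j_{p'}}+a_{i_pj_0}=0\geq z_{i_pj_{p'}}$, we have
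$$\sum_{l=0}^r a_{i_lj_{\pi(l)}}\geq\sum_{l=1}^r z_{i_lj_{\pi'(l)}}\geq S.$$
If $\pi'$ is not the identity, the second inequality is strict. If $\pi'$ is the identity, then $p=p'$, and the first inequality is strict because $z_{i_pj_p}<0$. Hence $\trop(A)\geq r+1$.
\end{proof}

We now turn to weak lifts. A bound on $\rho$ only controls small submatrices, and the following lemma will allow us to pass from this local information to a global one. Its last step is the standard construction of potentials from cyclic monotonicity~\cite{Ro}.

\begin{lemma}\label{line}
Let $I$ and $J$ be disjoint nonempty finite sets, and let $x_w\in\RR$ for $w\in I\cup J$. For $(i,j)\in I\times J$ let $C(i,j)\geq|x_i-x_j|$ be a real number, and let $E$ be the set of pairs for which this inequality is strict. Assume that
\begin{equation}\label{two}
C(i,j)+C(i',j')\leq C(i,j')+C(i',j)\qquad\mbox{for all }(i,j),(i',j')\in E.
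\end{equation}
Then there are real numbers $u_i,v_j$ such that $u_i+v_j\leq C(i,j)$ for all $i,j$, with equality if $(i,j)\in E$.
\end{lemma}

\begin{proof}
A {\em cycle} of length $\ell$ is a family of pairs $(i_a,j_a)\in E$ indexed by $a\in\ZZ/\ell$, repetitions being allowed. Its {\em weight} is
$$\sum_a\bigl(C(i_a,j_{a+1})-C(i_a,j_a)\bigr).$$
We first show that no cycle has negative weight. Suppose otherwise, and take such a cycle with $\ell$ minimal. By~(\ref{two}) we have $\ell\geq3$.

If $(i_a,j_b)\in E$ for some $b\neq a,a+1$, then
$$(i_b,j_b),(i_{b+1},j_{b+1}),\ldots,(i_a,j_a)$$
and
$$(i_a,j_b),(i_{a+1},j_{a+1}),\ldots,(i_{b-1},j_{b-1})$$
are two shorter cycles whose weights add up to the weight of the given one. This contradicts minimality. In particular, neither $(i_{a+1},j_a)$ nor $(i_a,j_{a+2})$ is in $E$. Hence~(\ref{two}) gives
\begin{equation}\label{first}
C(i_a,j_a)+C(i_{a+1},j_{a+1})\leq C(i_a,j_{a+1})+|x_{i_{a+1}}-x_{j_a}|.
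\end{equation}
Deleting the pair $(i_{a+1},j_{a+1})$ leaves a cycle of nonnegative weight, so it strictly increases the weight. This means that
\begin{equation}\label{second}
C(i_a,j_{a+1})+C(i_{a+1},j_{a+2})<C(i_{a+1},j_{a+1})+|x_{i_a}-x_{j_{a+2}}|.
\end{equation}

List the elements $\ldots,j_a,i_a,j_{a+1},i_{a+1},\ldots$ in this cyclic order as $w_\nu$, with $\nu\in\ZZ/2\ell$. Put $y_\nu=x_{w_\nu}$ and $\Delta_\nu=y_{\nu+3}-y_\nu$. Let $c_\nu$ be the value of $C$ on the pair formed by $w_\nu$ and $w_{\nu+1}$. Then~(\ref{first}) and~(\ref{second}) say that
$$c_\nu+c_{\nu+2}\leq c_{\nu+1}+|\Delta_\nu|$$
for all $\nu$, with strict inequality for every second $\nu$. Adding two consecutive inequalities gives $c_\nu+c_{\nu+3}<|\Delta_\nu|+|\Delta_{\nu+1}|$. Therefore
\begin{align*}
|\Delta_{\nu+1}-\Delta_\nu|&\leq|y_{\nu+1}-y_\nu|+|y_{\nu+4}-y_{\nu+3}|\\
&\leq c_\nu+c_{\nu+3}<|\Delta_\nu|+|\Delta_{\nu+1}|.
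\end{align*}
It follows that $\Delta_\nu\Delta_{\nu+1}>0$ for all $\nu$. This is impossible, since $\sum_\nu\Delta_\nu=0$.

Now form a directed graph on $J$ which has, for each $(i,j)\in E$ and each $j'\in J$, an arc from $j$ to $j'$ of weight $C(i,j')-C(i,j)$. We have shown that no closed walk has negative weight. So we may define $v_j$ as the least weight of a walk ending at $j$, the empty walk included. Then
$$C(i,j)-v_j\leq C(i,j')-v_{j'}\qquad\mbox{for all }(i,j)\in E,\ j'\in J.$$
The numbers $u_i=\min_{j'}\bigl(C(i,j')-v_{j'}\bigr)$ have the required property.
\end{proof}

In~\cite[Section~6]{DSS} a matrix of tropical rank two is lifted by means of the tree spanned by its columns. That result does not apply to a truncated matrix with $\rho=2$, whose tropical rank may be three. We will instead write a weak lift as an entrywise product of two matrices of rank at most two. One of them comes from Lemma~\ref{line}, and the other from a tree.

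\begin{prop}\label{weak}
Every truncated matrix $Z$ with $\rho(Z)\leq2$ has a weak lift of rank at most four.
\end{prop}

\begin{proof}
Zero rows and zero columns can be lifted to zero. So we may assume that $Z$ is nonempty and has none.

{\em Step 1: Normalization.} Add to $Z$ a row $\alpha$ with entries $z_{\alpha j}=\min_i z_{ij}$. This does not increase $\rho$. To see this, suppose that a strict diagonal of negative positions contains $(\alpha,j)$, and choose an old row $i$ with $z_{ij}=z_{\alpha j}$. The diagonal contains no position $(i,j')$, because $z_{\alpha j'}+z_{ij}\leq z_{\alpha j}+z_{ij'}$. We may therefore replace the row $\alpha$ by the row $i$. This leaves the entry on the diagonal unchanged and does not decrease the others, so the diagonal remains strict.

In the same way, add to the resulting matrix a column $\beta$ which is the minimum of all its columns. It suffices to find a weak lift of the enlarged matrix, which we call $Z$ again. Let $I$ and $J$ be its sets of rows and of columns, taken to be disjoint. All the positions in the row $\alpha$ and in the column $\beta$ are negative. Put
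$$\gamma_{ij}=z_{\alpha\beta}-z_{i\beta}-z_{\alpha j},\qquad D_{ij}=z_{ij}+\gamma_{ij}.$$
The matrix $D$ has the same strict diagonals as $Z$, and it vanishes on the row $\alpha$ and on the column $\beta$. Moreover $D_{ij}\leq\gamma_{ij}$, with strict inequality exactly at the negative positions. Throughout the proof, negative positions are those of $Z$.

Write $D_{ij}=e_{ij}+d_{ij}$, where $e_{ij}=\min\{D_{ij},0\}$ and $d_{ij}=\max\{D_{ij},0\}$. We will construct matrices $N$ and $U$ over $K$, each of rank at most two, such that
\begin{equation}\label{factors}
\val(N_{ij})\geq e_{ij},\qquad\val(U_{ij})\geq d_{ij},
\end{equation}
with equalities at every negative position. Then $L_{ij}=t^{-\gamma_{ij}}N_{ij}U_{ij}$ is a weak lift of $Z$. Since $(t^{-\gamma_{ij}})$ has rank one, and the rank of an entrywise product is at most the product of the ranks, $L$ has rank at most four.

{\em Step 2: Construction of $N$.} Let $x_i=(z_{\alpha\beta}-z_{i\beta})/2$ for $i\in I$ and $x_j=z_{\alpha j}/2$ for $j\in J$, so that $\gamma_{ij}=2(x_i-x_j)$. Define
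$$C(i,j)=\tfrac12\gamma_{ij}-e_{ij}.$$
As $e_{ij}\leq\min\{\gamma_{ij},0\}$, we have $C(i,j)\geq|x_i-x_j|$. The set $E$ on which this inequality is strict consists of the negative positions with $D_{ij}<0$.

We check condition~(\ref{two}). If it fails for $(i,j),(i',j')\in E$, then $i\neq i'$, $j\neq j'$, and
$$S:=D_{ij}+D_{i'j'}<e_{ij'}+e_{i'j}.$$
Neither position is in the row $\alpha$ or in the column $\beta$. So $(\alpha,\beta),(i,j),(i',j')$ is a diagonal of $D$ with sum $S$. The other five permutations give the sums
$$D_{ij},\qquad D_{i'j'},\qquad D_{ij'},\qquad D_{i'j},\qquad D_{ij'}+D_{i'j}.$$
The first two exceed $S$ because $D_{ij}$ and $D_{i'j'}$ are negative numbers. Each of the last three is at least $e_{ij'}+e_{i'j}>S$. We have found a strict diagonal consisting of three negative positions, which contradicts $\rho(Z)\leq2$.

Let $u_i,v_j$ be given by Lemma~\ref{line}, and put $u'_i=x_i-u_i$ and $v'_j=-x_j-v_j$. Then $u'_i+v'_j\geq e_{ij}$, with equality on $E$. Choose $\lambda\in\FF\setminus\{0,-1\}$ and let
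$$N_{ij}=\lambda+t^{u'_i}t^{v'_j}.$$
This matrix has rank at most two, and $\val(N_{ij})=\min\{0,u'_i+v'_j\}\geq e_{ij}$. Equality holds on $E$ and wherever $e_{ij}=0$. Hence it holds at every negative position.

{\em Step 3: Construction of $U$.} For $\theta\geq0$ let $G_\theta$ be the bipartite graph on $I\cup J$ whose edges are the pairs $(i,j)$ with $D_{ij}>\theta$. The vertices $\alpha$ and $\beta$ are isolated. We claim the following.

\smallskip
$(*)$ If $(i,j)$ is a negative position and $D_{ij}\leq\theta$, then $i$ and $j$ lie in different connected components of $G_\theta$.
\smallskip

The pair $(i,j)$ is not an edge. Suppose that there is a path $i,j',i',j$ of length three. On the rows $i,i',\alpha$ and the columns $j,\beta,j'$, the matrix $D$ is
$$\begin{pmatrix}D_{ij}&0&D_{ij'}\\ D_{i'j}&0&D_{i'j'}\\0&0&0\end{pmatrix}.$$
Its main diagonal has sum $D_{ij}$, and the other permutations give
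$$D_{ij'},\qquad D_{i'j},\qquad D_{i'j'},\qquad D_{ij}+D_{i'j'},\qquad D_{ij'}+D_{i'j}.$$
All of these exceed $D_{ij}$, since $D_{ij'},D_{i'j},D_{i'j'}>\theta\geq d_{ij}$. The main diagonal consists of negative positions, so this contradicts $\rho(Z)\leq2$. Thus no position as in $(*)$ is joined by a path of length three.

Suppose next that a shortest path from $i$ to $j$ has length at least five, and let $i,j_1,i_1,j_2,i_2$ be its first vertices. Then
$$\gamma_{ij_2}+\gamma_{i_2j_1}=\gamma_{ij_1}+\gamma_{i_2j_2}\geq D_{ij_1}+D_{i_2j_2}>2\theta.$$
So $\gamma>\theta$ at one of the two positions $(i,j_2)$ and $(i_2,j_1)$. This position is not an edge, because the path is shortest. Hence $D\leq\theta<\gamma$ there, and the position is negative. But it is joined by a path of length three, which we have excluded. This proves $(*)$.

Let $\Theta$ be the finite set of the values $d_{ij}$. For each $\theta\in\Theta$ choose a function $\zeta_\theta\colon I\cup J\to\FF$ whose nonempty fibers are the components of $G_\theta$. This is possible since $\FF$ is infinite. Put
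$$p_w=\sum_{\theta\in\Theta}\zeta_\theta(w)\,t^\theta\quad(w\in I\cup J),\qquad U_{ij}=p_i-p_j.$$
Then $U$ has rank at most two. If $\theta\in\Theta$ and $\theta<d_{ij}$, then $(i,j)$ is an edge of $G_\theta$, and the coefficient of $t^\theta$ in $U_{ij}$ vanishes. So $\val(U_{ij})\geq d_{ij}$. At a negative position, the coefficient of $t^{d_{ij}}$ is nonzero by $(*)$. This completes the proof of~(\ref{factors}).
\end{proof}

\section{Lifting matrices of tropical rank three}

In this section we combine the weak lifts of the matrices $A^{(s)}$ into a lift of $A$. Passing from $A$ to $A^{(s)}$ forgets the entries of the $i$-th row which are larger than $a_{is}$. When there are few of them, they can be restored by interpolation. Polynomials of low degree are used in a similar way to bound the rank of sign patterns in~\cite{AFR} and~\cite{AMY}.

Let $A$ be a real $m\times n$ matrix whose first row is zero, and let $1\leq h\leq n$ be an integer. For each row $i$ define
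$$H_i=\bigl\{s\;\bigm|\;a_{ij}>a_{is}\mbox{ for fewer than $h$ columns }j\bigr\}.$$
Listing the entries of the row in decreasing order, we see that $|H_i|\geq h$. Moreover,
\begin{equation}\label{upper}
a_{ij}<a_{is}\qquad\mbox{whenever }s\in H_i\mbox{ and }j\notin H_i.
\end{equation}

\begin{lemma}\label{interpolation}
With this notation, assume that $\trop(A)\leq3$, and let $\Sigma$ be a set of columns. Then the rows $i$ with $H_i\cap\Sigma\neq\emptyset$ form a matrix of Kapranov rank at most $h+4|\Sigma|$.
\end{lemma}

\begin{proof}
By Propositions~\ref{pivot} and~\ref{weak}, each $A^{(s)}$ has a weak lift whose row space $W_s\subseteq K^n$ has dimension at most four. Fix distinct elements $\xi_1,\ldots,\xi_n$ of $\FF$, and let
$$P=\bigl\{(f(\xi_1),\ldots,f(\xi_n))\;\bigm|\;f\in K[X],\ \deg f<h\bigr\}.$$
The space $P+\sum_{s\in\Sigma}W_s$ has dimension at most $h+4|\Sigma|$. So it is enough to show that $P+W_s$ contains a lift of the $i$-th row of $A$ whenever $s\in H_i$.

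Put $b_j=a_{ij}-a_{is}$ and $F=\{j\;|\;b_j>0\}$. Then $|F|<h$. There is a vector $w\in W_s$ with $\val(w_j)=b_j$ if $b_j<0$, and $w_j\in\OO$ otherwise. The differences of the $\xi_j$ are units of $\OO$. By Lagrange interpolation there is therefore a polynomial $f\in\OO[X]$ of degree less than $h$ such that
$$f(\xi_j)=t^{b_j}-w_j\qquad\mbox{for all }j\in F.$$
Let $g=\prod_{j\in F}(X-\xi_j)$. For $\lambda\in\FF$, consider the vector $y\in P+W_s$ with entries
$$y_j=w_j+f(\xi_j)+\lambda g(\xi_j).$$
If $b_j<0$, then $\val(y_j)=\val(w_j)=b_j$. If $b_j>0$, then $y_j=t^{b_j}$. If $b_j=0$, then $w_j+f(\xi_j)\in\OO$ and $g(\xi_j)$ is a nonzero element of $\FF$, so $\val(y_j)=0$ for all but one value of $\lambda$. Since $\FF$ is infinite, we can choose $\lambda$ so that $\val(y_j)=b_j$ for all $j$. Then $t^{a_{is}}y$ is a lift of the $i$-th row.
\end{proof}

We choose the set $\Sigma$ at random, as in the construction of $\varepsilon$-nets by Haussler and Welzl~\cite{HW}. We will use the lemma of Sauer and Shelah~\cite{Sa,She} in the following form. If a family of subsets of $\{1,\ldots,n\}$ has more than $\sum_{l=0}^3\binom nl$ members, then there is a set $T$ of four elements such that every subset of $T$ is the intersection of $T$ with a member of the family.

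\begin{lemma}\label{sampling}
Let $A$ be a real $m\times n$ matrix with $\trop(A)\leq3$, and let $\mu>0$.
\begin{enumerate}
\item One can delete at most $e^{-\mu}m$ rows of $A$ so that the remaining matrix has Kapranov rank at most $4\sqrt{\mu n}+5$.
\item If $n\geq2$ and $\mu=3\ln n$, then no row needs to be deleted.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $A$ is nonempty and, by Remark~\ref{basic}~(1), that its first row is zero. Let
$$h=\bigl\lceil2\sqrt{\mu n}\,\bigr\rceil,\qquad\sigma=\bigl\lceil\tfrac12\sqrt{\mu n}\,\bigr\rceil.$$
Then $h\sigma\geq\mu n$ and $h+4\sigma\leq4\sqrt{\mu n}+5$. If $h\geq n$, both statements follow from $\Kap(A)\leq n$. So assume that $h<n$.

Choose $\sigma$ columns independently and uniformly at random, and let $\Sigma$ be the set that they form. For each $i$, the probability that $\Sigma$ misses $H_i$ is at most
$$(1-h/n)^\sigma<e^{-h\sigma/n}\leq e^{-\mu}.$$
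Hence for some choice of $\Sigma$ there are at most $e^{-\mu}m$ rows $i$ with $H_i\cap\Sigma=\emptyset$. Statement (1) now follows from Lemma~\ref{interpolation}.

For (2), we show that there are at most $n^3$ distinct sets among the $H_i$. Otherwise, since $\sum_{l=0}^3\binom nl\leq n^3$, there are a set of four columns $T=\{j_1,\ldots,j_4\}$ and rows $i_1,\ldots,i_4$ with
$$H_{i_p}\cap T=T\setminus\{j_p\}.$$
These rows are distinct. By~(\ref{upper}), the entry in position $(i_p,j_p)$ is strictly smaller than the other three entries of its row in the columns $T$. So $(i_1,j_1),\ldots,(i_4,j_4)$ is a strict diagonal, a contradiction. The expected number of distinct sets $H_i$ missed by $\Sigma$ is therefore less than $n^3e^{-\mu}=1$. Some choice of $\Sigma$ meets all of them, and we apply Lemma~\ref{interpolation} again.
\end{proof}

We can now prove our main result. Lemma~\ref{sampling} lifts most of the rows at a cost which depends only on the number of columns. Applied to the transpose, it lifts most of the columns at a cost which depends only on the number of rows. By alternating the two operations we make the unlifted part shrink in both directions, and the costs form a geometric series.

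\begin{thm}\label{main}
Let $A$ be a real $m\times n$ matrix of tropical rank at most three.
\begin{enumerate}
\item If $m\leq n$, then $\Kap(A)\leq12\sqrt n$.
\item If $m>n$, then $\Kap(A)\leq12\sqrt n+4\sqrt{n\ln(m/n)}+5$.
\item For every $m$, we have $\Kap(A)\leq7\sqrt{n\ln n}+5$.
\end{enumerate}
In particular, the largest Kapranov rank of an $n\times n$ matrix of tropical rank at most three lies between $(\frac12-o(1))\sqrt n$ and $12\sqrt n$.
\end{thm}

\begin{proof}
(1) We show that for every real $x\geq0$, a matrix $A$ with $\trop(A)\leq3$ and with at most $x$ rows and at most $x$ columns satisfies $\Kap(A)\leq12\sqrt x$. The proof is by induction on $\lfloor x\rfloor$. If $x\leq144$, then $\Kap(A)\leq x\leq12\sqrt x$.

Let $x>144$. Apply Lemma~\ref{sampling}~(1) with $\mu=4$, and let $A'$ be the matrix formed by the deleted rows. It has at most $e^{-4}x$ rows, and by Remark~\ref{basic}~(2)
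$$\Kap(A)\leq8\sqrt x+5+\Kap(A').$$
Next apply the same lemma to the transpose of $A'$. We obtain a submatrix $A''$ with at most $e^{-4}x$ rows and at most $e^{-4}x$ columns, such that
$$\Kap(A')\leq8e^{-2}\sqrt x+5+\Kap(A'').$$
By induction, $\Kap(A'')\leq12e^{-2}\sqrt x$. Therefore
$$\Kap(A)\leq(8+20e^{-2})\sqrt x+10<11\sqrt x+10<12\sqrt x.$$

(2) Apply Lemma~\ref{sampling}~(1) with $\mu=\ln(m/n)$. At most $n$ rows are deleted, and they form a matrix of Kapranov rank at most $12\sqrt n$ by (1).

(3) For $n=1$ there is nothing to prove. For $n\geq2$ the bound follows from Lemma~\ref{sampling}~(2), since $4\sqrt3<7$.

The lower bound in the last assertion is that of Example~\ref{planes}.
\end{proof}

The {\em tropical polytope} generated by $a_1,\ldots,a_m\in\RR^n$ is the set of the coordinatewise minima $\min_i(c_i+a_i)$ with $c_i\in\RR$, taken modulo $\RR(1,\ldots,1)$. By~\cite[Theorem~4.2]{DSS}, its dimension is one less than the tropical rank of the matrix with rows $a_i$. So we get the following geometric statement.

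\begin{cor}\label{polytope}
Every tropical polytope of dimension at most two in $\RR^n/\RR(1,\ldots,1)$ is contained in the tropicalization of a linear subspace of $K^n$ of dimension at most $7\sqrt{n\ln n}+5$. If the polytope has at most $n$ generators, then a subspace of dimension at most $12\sqrt n$ suffices.
\end{cor}

\begin{proof}
By Theorem~\ref{main}, the generators have lifts $L_1,\ldots,L_m$ which span a space of the stated dimension. For general $\lambda_i\in\FF$, the vector $\sum_i\lambda_it^{c_i}L_i$ is a lift of $\min_i(c_i+a_i)$.
\end{proof}

The $n\times n$ matrices of tropical rank at most three form the tropical prevariety of the $4\times4$ minors, which is a finite union of polyhedral cones. It contains the tropicalization of the variety of matrices of rank at most three, whose dimension is $6n-9$. The dimensions of such varieties and prevarieties are compared in~\cite{Zw}. Theorem~\ref{main} determines the order of the dimension of this prevariety.

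\begin{cor}\label{dimension}
The set of real $n\times n$ matrices of tropical rank at most three has dimension at least $(1-o(1))n^{3/2}$ and at most $24n^{3/2}$.
\end{cor}

\begin{proof}
The lower bound comes from Example~\ref{planes}, where the positive entries can be chosen freely. For the upper bound, take a cone of dimension $d$ in this set. Its projection to some $d$ of the coordinates has nonempty interior. So the cone contains a matrix $A$ with $d$ entries linearly independent over $\QQ$. By Remark~\ref{basic}~(3) and Theorem~\ref{main}, we have $d\leq2n\Kap(A)\leq24n^{3/2}$.
\end{proof}

\begin{rmk}
By Theorem~\ref{main}~(2) and Example~\ref{planes}, the largest Kapranov rank has order $\sqrt n$ for $m\times n$ matrices of tropical rank three whenever $m\geq n$ and $m/n$ is bounded. We do not know whether the factor $\sqrt{\ln n}$ in Theorem~\ref{main}~(3) is needed when $m$ is much larger than $n$. We also do not know the best constant in Theorem~\ref{main}~(1).

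Proposition~\ref{pivot} holds in every rank. The hypothesis of tropical rank three enters through Proposition~\ref{weak}, which has no analogue with a constant bound for $\rho=3$. Indeed, subtracting a large constant from a matrix of Example~\ref{planes} gives a truncated matrix with $\rho\leq3$, all of whose weak lifts are lifts. The present argument therefore does not give the exact exponent in tropical rank four or more.
\end{rmk}

\end{document}
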